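# Islands without stability: generic fragility of laminar flow, uniformly in the vorticity function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drivas, Ginsberg and Nualart showed that, for one fixed stable vorticity function $F\in C^4$, stagnating steady Euler flows in a generic periodic channel have islands. We remove the stability assumption and allow any locally Lipschitz $F$. We also show that a single residual set of channels forces islands in every flow with an interior stagnation point, simultaneously for all entire $F$ and all boundary values. In both results one wall may be prescribed arbitrarily. Finally, we give an explicit open set of channels that works for all locally Lipschitz $F$ at once.

## 1. Introduction

Fix $\alpha\in(0,1)$, and put $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $X=C^{2,\alpha}(\mathbb T)$. The space of *channels* is $\mathcal C=\{(G,H)\in X^2: G<H\}$. We identify $(G,H)$ with
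$$D=D_{G,H}=\{(x,y)\in\mathbb T\times\mathbb R: G(x)<y<H(x)\}.$$
The channel is *flat* if $G$ and $H$ are both constant. Its first Dirichlet eigenvalue is $\lambda_1(D)$. We study steady Euler flows whose stream function satisfies
$$\Delta\psi=F(\psi)\ \text{ in }D,\qquad \psi(x,G(x))=c_G,\qquad \psi(x,H(x))=c_H. \tag{1}$$

Unless stated otherwise, $F:\mathbb R\to\mathbb R$ is locally Lipschitz. A *solution* is a non-constant $\psi\in C^2(\overline D)$ satisfying (1). A *stagnation point* is a zero of $\nabla\psi$ in $\overline D$. An *island* is a contractible simple closed curve in $D$ on which $\psi$ is constant and $\nabla\psi\ne0$. A neighbourhood of such a curve is filled with contractible closed streamlines.

### Previous results

The best genericity theorem I know of is the following.

> **Theorem** (Drivas–Ginsberg–Nualart [DGN, Theorem 1.1]). Fix $c_G,c_H$ and $F\in C^4$ with $F'>-\lambda_1$. For an open dense set of channels, every solution of (1) with a stagnation point has islands.

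The proof perturbs the unique solution, so the generic set depends on $F,c_G,c_H$.

Other results concern special geometries.

- In a flat channel, steady flows without islands are shear flows. This is due to Hamel–Nadirashvili [HN] without stagnation, to Drivas–Nualart [DN] for laminar flows, and to Gui–Xie–Xu [GXX] in general.
- Drivas–Ginsberg [DG] obtain islands when $G=-H$ is non-constant, $c_G=c_H$, and $F$ is Lipschitz with $F'>-\lambda_1$.
- The paper [DGN] also treats channels with exactly one flat wall (Proposition A.1), and perturbations of a non-degenerate shear flow with $c_G=c_H$ (Section 3).

### New results

Call $E\subset\mathcal C$ *negligible* if it lies in a countable union of closed sets $E_j\subset\mathcal C$ all of whose sections $\{H:(G,H)\in E_j\}$ have empty interior in $X$. A negligible set is meagre in $\mathcal C$. Moreover, its section is meagre for **every** bottom wall $G$.

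**Theorem 1 (no stability).** Let $F$ be locally Lipschitz and $c_G,c_H\in\mathbb R$. Let $E$ be the set of channels on which (1) has a solution with a stagnation point and no island.

(a) $E$ is negligible.

(b) Let $\mathcal U\subset\mathcal C$ be open. Assume that, in each of the two limits $t\to\pm\infty$, either $F(t)/t$ converges in $[-\infty,\infty]$, or $\liminf F(t)/t\ge-\lambda_1(D)$ for all $D\in\mathcal U$. If $c_G=c_H$ is a zero of $F$, assume also that $F$ has one-sided derivatives there. Then $\mathcal U\setminus\overline E$ is open and dense in $\mathcal U$.

Part (b) contains the theorem of [DGN], by taking for $\mathcal U$ any open set of channels on which $F'>-\lambda_1$. With $\mathcal U=\mathcal C$ it covers every polynomial, as well as $\lambda e^t$, $\lambda\sinh t$ and $\lambda\sin t$ for every real $\lambda$. Solutions may be non-unique, unstable or degenerate.

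The next theorem handles infinite-dimensional families of $F$ at once. For a family $\mathcal F$ of functions, let $\mathcal N_R(\mathcal F,\varepsilon)$ be the least number of sets of diameter at most $\varepsilon$ in $C[-R,R]$ needed to cover $\mathcal F|_{[-R,R]}$. Call a family of locally Lipschitz functions *small* if, for all $R,\theta>0$, it is a countable union of families $\mathcal F_j$ with
$$\mathcal N_R(\mathcal F_j,\varepsilon)\le \exp\big(\theta\log^2(1/\varepsilon)\big)\quad\text{for all sufficiently small }\varepsilon. \tag{2}$$

**Theorem 2 (one generic set for all entire $F$).** Let $\mathcal F$ be the family of all real entire functions, or any other small family. There is a negligible set outside which every channel has the following property. For **all** $F\in\mathcal F$ and **all** $c_G,c_H\in\mathbb R$, every solution of (1) with an interior stagnation point has an island.

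To describe the exceptional flows, put $\Lambda=\max(\|G'\|_\infty,\|H'\|_\infty)$. A solution is *monotone* if $\psi_y\neq0$ in $D$. It is a *ridge flow* if there is a $\Lambda$-Lipschitz function $\gamma$ with $G<\gamma<H$ such that

- $\psi$ equals a constant $c_0$ on the graph of $\gamma$, called the *ridge*;
- $\psi_y$ is strictly positive in $D$ on one side of the ridge and strictly negative on the other.

In particular, $\nabla\psi=0$ on the ridge.

**Theorem 3 (one wall determines the other).** On a non-flat channel, every solution without islands is monotone or a ridge flow. A ridge flow and its top wall $H$ are uniquely determined by $(F,G,c_G,c_H,c_0)$.

Thus, for given $F,G,c_G,c_H$, the top walls admitting a ridge flow are indexed by a single real number. For laminar flows with smoother $F$, the first sentence is essentially [DGN, Lemma 2.2 and Proposition A.2]. The uniqueness statement is new.

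**Theorem 4 (a criterion valid for all $F$).** Suppose that for some $x_0$,
$$H(x_0+x)-H(x_0-x)\ \ge\ 0\ \ge\ G(x_0+x)-G(x_0-x)\qquad(0<x<\pi),$$
and that the two differences do not both vanish identically. Then, for every locally Lipschitz $F$ and all $c_G,c_H$, every solution with an interior stagnation point has an island.

The hypothesis holds in a $C^1$-neighbourhood of every channel
$$H=h_0+A_1\cos x,\qquad G=g_0+A_2\cos(x-\varphi),\qquad A_1,A_2>0,\quad\varphi\notin2\pi\mathbb Z.$$

Section 7 shows that "Lipschitz" cannot be replaced by "Hölder", and that "interior" cannot be dropped from Theorem 2. I do not know whether Theorem 2 holds for the family of all Lipschitz functions. Annuli whose boundaries are not graphs are not treated here.

The main step is a counting argument. Near a given top wall we place $2^{N^2}$ walls that are exponentially close in $N$. At exponentially fine resolution, a small family has far fewer than $2^{N^2}$ distinguishable members. If all these walls carried ridge flows, two of the flows would have almost the same $F$. A quantitative form of Theorem 3 then forces their walls to be closer than they are. The use of metric entropy is in the spirit of Kolmogorov–Tikhomirov [KT] and Mandache [M].

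## 2. Standard tools

Solutions lie in $C^{2,\alpha}(\overline D)\cap W^{3,p}_{\rm loc}(D)$ for all finite $p$. If $z$ is a first derivative of a solution, or the difference of two solutions with the same $F$, then $|\Delta z|\le M|z|$ a.e. for some $M$. We use the following facts for $z\in W^{2,p}_{\rm loc}(O)$, $p>2$.

**Strong maximum principle** [GT]. If $O$ is connected, $z\le0$ and $\Delta z\ge-M|z|$, then $z<0$ or $z\equiv0$. In the first case Hopf's lemma applies at zeros of $z$ on a $C^2$ boundary.

**Unique continuation** [C]. If $O$ is connected, $|\Delta z|\le M|z|$, and $z$ vanishes on a non-empty open set, then $z\equiv0$. In particular, a solution of (1) is not constant on any non-empty open set.

**Small-area principle** (see [BN]). Let $O$ lie in a fixed bounded part of the cylinder. Let $z$ be Lipschitz on $\overline O$, with $z\le0$ on $\partial O$ and $\Delta z\ge-M|z|$ in $O$. Then $\{z>0\}$ is empty or has area at least $\eta$, where $\eta>0$ depends only on $M$ and the fixed bounded set. Indeed, testing with $z_+$ and using Sobolev's inequality gives
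$$\int|\nabla z_+|^2\le M\int z_+^2\le CM\,|\{z>0\}|\int|\nabla z_+|^2 .$$

**Limits.** When $D_n\to D$ in $\mathcal C$, we identify the channels by maps that are affine in $y$. If the $\psi_n$ are constant on each wall and $\psi_n,\Delta\psi_n$ are uniformly bounded, then $W^{2,p}$ estimates give a subsequence converging in $C^1(\overline D)$.

**Lemma 5.** Let $\psi_n$ be ridge flows on $D_n\to D$, possibly with different nonlinearities. Suppose they converge in $C^1$ to a function $\psi$ satisfying (1). If the ridge values converge to a number larger than both boundary values of $\psi$, then $\psi$ is a ridge flow.

*Proof.* A subsequence of the ridges converges uniformly to a $\Lambda$-Lipschitz graph, on which $\psi$ equals the limiting ridge value. This graph therefore misses the walls. We have $\psi_y\ge0$ below it and $\psi_y\le0$ above it, and $\psi_y$ does not vanish identically on either side. The strong maximum principle makes both inequalities strict. ∎

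## 3. Comparing two layers

A *layer* is a function $\psi\in C^2(\Omega)\cap C^1(\overline\Omega)$ on the region $\Omega$ between two disjoint periodic Lipschitz graphs, with the following properties: $\Delta\psi=F(\psi)$ and $\psi_y>0$ in $\Omega$, and $\psi$ equals constants $a$ and $b$ on the lower and upper graph. Regions where $\psi_y<0$ are treated by passing to $-\psi$.

We use the Dubreil-Jacotin height function $h$ on $\mathbb T\times[a,b]$, defined by $\psi(x,h(x,t))=t$. Regard the velocity $\mathbf u=(u,v)=(\psi_y,-\psi_x)$ as a function of $(x,t)$. Choose a primitive $B$ of $F$ and put $P=B(t)-\frac12|\mathbf u|^2$. These functions are continuous up to the ends $t=a,b$. For $a<t<b$,
$$h_x=\frac vu,\qquad h_t=\frac1u,\qquad \partial_xv+\partial_tP=0 .$$
The last equation holds because $\partial_tP$ and $-\partial_xv$ both equal $\psi_{xx}-\psi_x\psi_{xy}/\psi_y$.

Take two layers with the same $a,b$, possibly with different nonlinearities, and put
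$$w=h_1-h_2,\qquad Q=\frac12|\mathbf u_1-\mathbf u_2|^2\Big(\frac1{u_1}+\frac1{u_2}\Big).$$
Expanding gives
$$(v_1-v_2)\Big(\frac{v_1}{u_1}-\frac{v_2}{u_2}\Big)-\frac12\big(|\mathbf u_1|^2-|\mathbf u_2|^2\big)\Big(\frac1{u_1}-\frac1{u_2}\Big)=Q.$$
Consequently
$$\partial_x\big(w(v_1-v_2)\big)+\partial_t\big(w(P_1-P_2)\big)=Q+(B_1-B_2)\,w_t. \tag{3}$$

**Lemma 6.**

(a) If $w(P_1-P_2)=0$ at both ends, then
$$\iint Q\,dx\,dt\le\|B_1-B_2\|_{C[a,b]}\,(|\Omega_1|+|\Omega_2|).$$

(b) Let $F_1=F_2$. Let $J$ be either $\mathbb T$ or an interval with $w=0$ on $\partial J\times[a,b]$. Suppose that $w\le0$ on $J$ at one end. At the other end, suppose that $w\le0$ on $J$ or that $\mathbf u_1=\mathbf u_2=0$. Then $w\le0$ on $J\times[a,b]$.

(c) If a solution of (1) restricts to a layer with $\mathbf u=0$ at both ends, then $D$ is flat.

*Proof.* (a) Integrate (3) over $\mathbb T\times(a+\sigma,b-\sigma)$ and let $\sigma\to0$. The boundary terms tend to zero, and $\iint|w_t|\le|\Omega_1|+|\Omega_2|$.

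(b) Take $B_1=B_2$. Identity (3) holds a.e. with $w_+$ in place of $w$ and with right side $Q\mathbf 1_{\{w>0\}}$. Integrating as in (a) over $J\times(a,b)$, we find $Q=0$ where $w>0$. Since $Q=0$ implies $\nabla w=0$, the function $w_+$ is constant. It vanishes at one end, so it is zero.

(c) Apply (a) to the layer and any horizontal translate of it, with $B_1=B_2$. This shows that $\mathbf u(x,t)$ is independent of $x$. Hence so is $h_x$, and periodicity gives $h_x=0$. Thus $\psi_x=0$ in the layer, and in all of $D$ by unique continuation. If a wall had non-zero slope at some point, $\psi$ would be constant near that point, which is impossible. ∎

## 4. Flows without islands

### Proof of Theorem 3

Let $\psi$ be a solution without islands on a non-flat channel. As in [DN], we cut $D$ along curves of stagnation points.

Near an interior critical point with $\Delta\psi\ne0$, one of the sets $\{\psi_x=0\}$, $\{\psi_y=0\}$ is a $C^1$ arc. This arc divides a small rectangle into two sides and contains all critical points in the rectangle.

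Call a non-contractible simple closed $C^1$ curve in $D$ a *crest* if $\nabla\psi=0$ and $\Delta\psi\ne0$ on it. By the preceding observation, a crest has a neighbourhood containing no other critical points. In particular, distinct crests are disjoint. The small-area principle, applied to $\pm\psi_x$ and $\pm\psi_y$, shows that the annulus between two crests has area at least $\eta$. So there are finitely many crests.

Let $\Omega$ be one of the annuli into which the crests cut $D$. Its lower and upper boundaries $\Gamma_-$ and $\Gamma_+$ are walls or crests, and $\psi$ is constant on each.

**Step 1: in $\Omega$, $\psi$ lies strictly between its two boundary values.**

Let $c=\max_{\overline\Omega}\psi$, and suppose that $Z=\{q\in\Omega:\psi(q)=c\}$ is non-empty. Then $F(c)\le0$. Equality would make $\psi$ constant in $\Omega$ by the strong maximum principle, so $F(c)<0$.

We claim that $Z$ is compact. It cannot accumulate at a crest. Suppose that $q_n\in Z$ converge to a point $q$ on a wall. Then $\psi=c$ on that wall, $\nabla\psi(q)=0$ and $D^2\psi(q)\le0$. The second tangential derivative at $q$ vanishes, so $D^2\psi(q)=F(c)\,\nu\otimes\nu$, where $\nu$ is the unit normal. Hence $\psi_{yy}<0$ near $q$. On the vertical segment from $q_n$ to the wall, $\psi$ is then strictly concave, has equal values at the two ends, and has zero derivative at $q_n$. This is impossible, which proves the claim.

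Choose an open set $O$ with $Z\subset O\Subset\Omega$. By Sard's theorem there are regular values $t\uparrow c$ with $t>\max_{\partial O}\psi$. For such $t$, the set $\{\psi=t\}\cap O$ is a non-empty union of regular closed curves. They are non-contractible, since there are no islands. So this set meets every path in $\overline D$ joining the walls. Letting $t\uparrow c$, we see that $Z$ meets every such path.

Let $Y$ be the component of $\overline D\setminus Z$ containing the bottom wall, and let $\Gamma$ be the boundary of $\overline Y$ relative to $\overline D$. Then $\Gamma\subset Z$, and $\Gamma$ separates the walls. Around a point of $\Gamma$, take a rectangle and an arc as above. Each side of the arc is contained in $Y$ or disjoint from $Y$. Exactly one side is contained in $Y$, because the point is on the boundary of $\overline Y$. So $\Gamma$ coincides locally with the arc.

Thus $\Gamma$ is a finite disjoint union of simple closed $C^1$ curves. Since it separates the walls, one of them is non-contractible. That curve is a crest inside $\Omega$, a contradiction. The minimum is treated in the same way.

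Replacing $\psi$ by $-\psi$ if necessary, we now have $\psi=a$ on $\Gamma_-$, $\psi=b$ on $\Gamma_+$, and $a<\psi<b$ in $\Omega$.

**Step 2: $\psi|_\Omega$ is a layer.**

We use the sliding method [BN]. Extend $\psi|_\Omega$ to a Lipschitz function $\bar\psi$ on the cylinder, equal to $a$ below $\Gamma_-$ and to $b$ above $\Gamma_+$. Fix $e=(e_1,1)$ with $\Lambda|e_1|<1$. For $s>0$ put
$$z_s(q)=\bar\psi(q)-\bar\psi(q+se),\qquad O_s=\{q:\ \bar\psi(q)>a,\ \bar\psi(q+se)<b\}.$$
The sets $O_s$ are uniformly bounded and are empty for large $s$. Outside $O_s$ we have $z_s\le0$.

If $\Gamma_+$ is the top wall, the choice of $e$ gives $O_s\subset\Omega$. If $\Gamma_+$ is a crest, then $\bar\psi$ is $C^{1,1}$ across it, and $F(b)=\psi_{\nu\nu}<0$ there. In both cases $\Delta\bar\psi\ge F(\bar\psi)$ a.e. in $O_s$. Symmetrically, $\Delta\bar\psi\le F(\bar\psi)$ a.e. in $O_s+se$. Therefore
$$z_s\in W^{2,\infty}_{\rm loc}(O_s),\qquad \Delta z_s\ge-M|z_s|\ \text{ in }O_s .$$

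The set $T=\{s>0:z_s\le0\}$ is non-empty and closed in $(0,\infty)$. We show that it is open. Let $s\in T$. The zeros of $z_s$ in $O_s$ are exactly its zeros in $\Omega$. They form a relatively closed subset of $\Omega$, which is also open by the strong maximum principle. If it were non-empty we would have $\Omega+se\subset\Omega$, which is absurd. So $z_s<0$ in $O_s$.

It follows that every $q$ outside the null set $\Gamma_-\cup(\Gamma_+-se)$ satisfies $z_{s'}(q)\le0$ for $s'$ close enough to $s$. By dominated convergence, $|\{z_{s'}>0\}|\to0$ as $s'\to s$. The small-area principle gives $s'\in T$ for $s'$ near $s$.

Hence $T=(0,\infty)$, and $\bar\psi$ is non-decreasing in all the directions $e$. So $\Gamma_\pm$ are $\Lambda$-Lipschitz graphs. Also $\psi_y\ge0$ in $\Omega$, and the strong maximum principle gives $\psi_y>0$.

**Step 3: classification.**

By Lemma 6(c) there is at most one crest. If there is none, $\psi$ is monotone. If there is one, with value $c_0$, then $\psi_{\nu\nu}=\Delta\psi\ne0$ on it. So $\psi-c_0$ has the same sign on both sides, and $\psi$ is a ridge flow.

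**Step 4: uniqueness.**

Take two ridge flows with the same $(F,G,c_G,c_H,c_0)$. Lemma 6(b), applied in both directions, shows that their lower layers coincide. By unique continuation, $\psi_1=\psi_2$ on the connected set $D_1\cap D_2$. If $H_1(x)<H_2(x)$ for some $x$, then $\psi_2(x,H_1(x))=c_H$. This contradicts the strict monotonicity of $\psi_2$ above the ridge. By symmetry, $H_1=H_2$. ∎

### Proof of Theorem 4

Take $x_0=0$. The channel is not flat, so by Theorem 3 it suffices to exclude a ridge flow $\psi$. Put $\psi^*(x,y)=\psi(-x,y)$. On each layer, the height functions of $\psi$ and $\psi^*$ agree at $x=0$ and $x=\pi$.

Apply Lemma 6(b) with $J=(0,\pi)$. The upper layers give $\gamma(x)\ge\gamma(-x)$ on $J$, and the lower layers give $\gamma(x)\le\gamma(-x)$. So $\gamma$ is even.

Thus $z=\psi-\psi^*$ and $\nabla z$ vanish on the common ridge. Replace $z$ by zero on either side of the ridge. The resulting function is $C^{1,1}$ and satisfies $|\Delta z|\le M|z|$ a.e., so it vanishes by unique continuation. Hence $\psi=\psi^*$ on the intersection of their domains. As in Step 4, the walls coincide. So $G$ and $H$ are both even, contrary to the hypothesis.

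For the sinusoidal walls, the two differences are $-2A_1\sin x_0\sin x$ and $-2A_2\sin(x_0-\varphi)\sin x$. Since $\varphi\notin2\pi\mathbb Z$, there is $x_0$ with $\sin x_0<0<\sin(x_0-\varphi)$. The signs persist under small $C^1$ perturbations, because every periodic $g$ satisfies $|g(x_0+x)-g(x_0-x)|\le\pi\|g'\|_\infty\sin x$ on $(0,\pi)$. ∎

## 5. The counting argument

### 5.1 Small families

**Lemma 7.** A single locally Lipschitz function forms a small family, and so do the real entire functions. Subfamilies and countable unions of small families are small. If $\mathcal F_1,\mathcal F_2$ are small, so are the families of all sums $F_1+F_2$, products $F_1F_2$ and compositions $F_1\circ F_2$ with $F_i\in\mathcal F_i$.

*Proof.* Only the statements about entire functions and the three operations need proof.

Fix $R,\theta$, and choose $\rho\ge2$ with $1/\log\rho<\theta$. Let $\mathcal F_j$ consist of the real entire functions bounded by $j$ on the disc of radius $\rho R$. Such a function has the form $\sum b_k(t/R)^k$ with $|b_k|\le j\rho^{-k}$.

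Put $n=\lceil\log(8j/\varepsilon)/\log\rho\rceil$. On $[-R,R]$, the terms with $k\ge n$ contribute at most $\varepsilon/4$. Specifying each of $b_0,\dots,b_{n-1}$ up to $\varepsilon/(2n)$ gives
$$\log\mathcal N_R(\mathcal F_j,\varepsilon)\le n\log\lceil4jn/\varepsilon\rceil=(1+o(1))\frac{\log^2(1/\varepsilon)}{\log\rho}.$$
This proves (2).

For the operations, split each family into countably many pieces that satisfy (2) with $\theta/3$ and have bounded supremum and Lipschitz norms on the relevant interval. For compositions, split $\mathcal F_2$ first, and use for $\mathcal F_1$ an interval containing the ranges of the given piece of $\mathcal F_2$. On each pair of pieces the operation is Lipschitz in the supremum norms. So the covering number of the image at scale $C\varepsilon$ is at most the product of the two covering numbers at scale $\varepsilon$. ∎

### 5.2 An estimate for the Cauchy problem

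In the rest of this section, $\|\cdot\|$ denotes an $L^2$ norm. We consider channels with
$$\|G\|_X,\ \|H\|_X\le m,\qquad H-G\ge1/m. \tag{4}$$

**Lemma 8.** There is $C=C(m,\alpha)$ with the following property. Let $D$ satisfy (4). Let $V\in C^2(\overline D)$ vanish near the bottom wall and satisfy $|\Delta V|\le m|V|+r$. Put $V^0(x)=V(x,H(x))$. Then for all $\Phi\in C^1(\mathbb T)$ and $\tau\ge C$,
$$\|V\|+\|V^0\|\le C\Big(\|V^0-\Phi\|+\tau^{-1}\|\Phi'\|+e^{C\tau}\|r\|\Big). \tag{5}$$

*Proof.* We first straighten the channel. Let $\omega$ be harmonic in $D$, equal to $0$ on the bottom wall and $1$ on the top wall. Hopf's lemma and the maximum principle give $\omega_y>0$ on $\overline D$. Schauder estimates and compactness then give $|\nabla\omega|\le C$ and $\omega_y\ge1/C$, uniformly under (4).

Put $s=L(\omega-1)$, and define $\xi$ by $\xi_x=s_y$, $\xi_y=-s_x$. Choose $L>0$ so that $\xi$ has period $2\pi$. The level sets of $s$ are graphs along which $\xi$ increases. So $(\xi,s)$ maps $\overline D$ conformally onto $\mathbb T\times[-L,0]$, with $L$ and the bi-Lipschitz constants bounded by $C$.

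Work in these coordinates, extend $V$ by zero to $s<-L$, and put $g=V_{\xi\xi}+V_{ss}$. Then $|g|\le M|V|+Cr$ with $M\le C$. We may assume $\tau\in\mathbb N+\frac12$, so that $|k^2-\tau^2|\ge\tau/2$ for all $k\in\mathbb Z$. Write $\|g\|_\tau=\|e^{-\tau s}g\|$. The Fourier coefficients in $\xi$ satisfy $V_k''-k^2V_k=g_k$.

For $|k|<\tau$,
$$V_k(s)=\int_{-\infty}^s\frac{\sinh k(s-s')}{k}\,g_k(s')\,ds',$$
with the usual interpretation at $k=0$. On $(0,\infty)$, the weighted kernel $e^{-\tau\sigma}\sinh(k\sigma)/k$ has $L^1$ norm $(\tau^2-k^2)^{-1}\le2/\tau$. Its squared $L^2$ norm is $(4\tau(\tau^2-k^2))^{-1}\le1$.

For $|k|>\tau$,
$$V_k(s)=V_k(0)e^{|k|s}-\int_{-\infty}^0\frac{e^{-|k||s-s'|}-e^{|k|(s+s')}}{2|k|}\,g_k(s')\,ds'.$$
The weighted kernel is dominated by $e^{-\tau\sigma-|k||\sigma|}/(2|k|)$, where $\sigma=s-s'$. This has $L^1(\mathbb R)$ norm $(k^2-\tau^2)^{-1}\le2/\tau$. Also, $e^{(|k|-\tau)s}$ has $L^2(-\infty,0)$ norm at most $1$.

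Let $\Pi$ be the projection onto the modes $|k|>\tau$. The Young and Cauchy–Schwarz inequalities give
$$\|V\|_\tau\le\frac2\tau\|g\|_\tau+\|\Pi V^0\|,\qquad \|(1-\Pi)V^0\|\le\|g\|_\tau .$$
Insert the first bound into $\|g\|_\tau\le M\|V\|_\tau+Ce^{L\tau}\|r\|$. For $\tau\ge4M$ we obtain
$$\|g\|_\tau\le2M\|\Pi V^0\|+Ce^{L\tau}\|r\|.$$
Finally, $\|V\|\le\|V\|_\tau$ and $\|\Pi V^0\|\le\|V^0-\Phi\|+\tau^{-1}\|\partial_\xi\Phi\|$. Together these prove (5). ∎

### 5.3 Ridge flows cannot fill an open set of walls

Fix $m\in\mathbb N$, an arc $I=[x_0,x_0+\ell]$ with $0<\ell<2\pi$, and a compact set $\mathcal K\subset C[-m,m]$. Let $E(m,I,\mathcal K)$ be the set of channels that satisfy (4) and carry a ridge flow $\psi$ with the following properties.

1. $|\psi|,|\nabla\psi|,|D^2\psi|\le m$, and $\Delta\psi=f(\psi)$ for some $m$-Lipschitz $f\in\mathcal K$.
2. $\psi=0$ on the bottom wall, $\psi=1$ on the ridge, and $\psi=c\le1-1/m$ on the top wall.
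3. $\psi_y\ge1/m$ at the points below the ridge where $\frac13<\psi<\frac23$.
4. $\psi_y(x,H(x))\le-1/m$ for $x\in I$.

This set is closed, by compactness of $\mathcal K$ and Lemma 5.

**Proposition 9.** There is $\theta=\theta(m,I,\alpha)>0$ such that, if $\mathcal K$ satisfies (2) with $R=m$, then every section $\{H:(G,H)\in E(m,I,\mathcal K)\}$ has empty interior.

*Proof.* Constants $C,C_1,C_2$ depend only on $m,I,\alpha$. A constant $A\ge20$, depending only on the same data, will be chosen at the end. We put $\theta=1/(2A^2)$.

Suppose that the section over $G$ contains a neighbourhood of $H_0$. Let $D_0=D_{G,H_0}$. For a large integer $N$, put
$$\delta=2^{-4N},\qquad\varepsilon=e^{-AN}.$$
Note that $\varepsilon^{1/2}\le\delta^2$.

**Step 1: many walls.** Fix a non-zero $\beta\in C_c^\infty(0,1)$ with $0\le\beta\le1$. Consider the $2^{N^2}$ functions
$$p(x)=2^{-5N}\sum_{j=0}^{N-1}n_j\,\beta\Big(\frac{N(x-x_0)}\ell-j\Big),\qquad n_j\in\{1,\dots,2^N\}.$$
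They are supported in $I$ and satisfy $0\le p\le\delta$. They tend to zero in $X$ as $N\to\infty$, uniformly in the $n_j$. The summands have disjoint supports, so any two distinct such functions satisfy
$$\|p_1'-p_2'\|\le CN\|p_1-p_2\|,\qquad \|p_1-p_2\|\ge C^{-1}N^{-1/2}2^{-5N}. \tag{6}$$

For large $N$, each channel $D_{G,H_0+p}$ carries a ridge flow with properties 1–4. Choose one for each $p$. Record its nonlinearity $f$, its top value $c$, and the mean $\mu$ of the height function of its lower layer over $\Sigma=\mathbb T\times(\frac13,\frac23)$.

The triple $(f,c,\mu)$ lies in $\mathcal K\times[-m,m]^2$. For large $N$, this set is covered by at most
$$C\varepsilon^{-2}\exp(\theta A^2N^2)=C\exp\big(2AN+\tfrac12N^2\big)<2^{N^2}$$
sets of diameter at most $\varepsilon$ in each coordinate. Hence there are $p_1\ne p_2$ whose flows $\psi_1,\psi_2$ satisfy
$$\|f_1-f_2\|_\infty,\ |c_1-c_2|,\ |\mu_1-\mu_2|\le\varepsilon .$$

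Both flows are defined on $\overline{D_0}$. By properties 1 and 2, each ridge is at vertical distance at least $m^{-2}>\delta$ from its top wall. So both ridges lie in $D_0$. Put $z=\psi_1-\psi_2$. Then $|\Delta z|\le m|z|+\varepsilon$ in $D_0$.

**Step 2: the flows are close on a band.** Apply Lemma 6(a) to the lower layers, with $B_i(t)=\int_1^tf_i$. Here $w=0$ at $t=0$, and $P_1=P_2=0$ at $t=1$. So $\iint Q\le C\varepsilon$.

On $\Sigma$ we have $u_i\ge1/m$ and $|\mathbf u_i|\le m$. Hence $|\mathbf u_1-\mathbf u_2|^2+|\nabla w|^2\le CQ$ there. The mean of $w$ over $\Sigma$ is $\mu_1-\mu_2$, so Poincaré's inequality gives
$$\|w\|_{L^2(\Sigma)}+\|\mathbf u_1-\mathbf u_2\|_{L^2(\Sigma)}\le C\varepsilon^{1/2}.$$

Let $S$ be the part of the lower layer of $\psi_1$ where $\frac13<\psi_1<\frac23$. Compare $\psi_2$ and its gradient at $(x,h_1(x,t))$ and at $(x,h_2(x,t))$. At the first of these points we obtain
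$$|z|\le C|w|,\qquad|\nabla z|\le|\mathbf u_1-\mathbf u_2|+C|w| .$$
Since $dx\,dy=u_1^{-1}dx\,dt$, it follows that $\|z\|_{H^1(S)}\le C\varepsilon^{1/2}$.

Fix a smooth function $\kappa:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. Put $\chi=\kappa(\psi_1)$ below the ridge of $\psi_1$, and $\chi=1$ in the rest of $D_0$. The derivatives of $\chi$ vanish outside $S$. Therefore $V=\chi z$ vanishes near the bottom wall and satisfies
$$\|V\|_{C^2(\overline{D_0})}\le C,\qquad|\Delta V|\le m|V|+r,\qquad\|r\|\le C\varepsilon^{1/2}. \tag{7}$$
Near the top wall of $D_0$ we have $V=z$.

**Step 3: the trace on the top wall.** Taylor's formula gives
$$\psi_i(x,H_0(x))=c_i-p_i(x)\,\partial_y\psi_i(x,H_0(x))+O(\delta^2).$$
Put $\Phi(x)=-(p_1-p_2)(x)\,\partial_y\psi_1(x,H_0(x))$. Subtracting the two expansions,
$$V^0=\Phi-p_2\,V_y(\cdot,H_0)+O(\delta^2). \tag{8}$$
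In particular $|V^0|\le C\delta$. Lemma 8, with the zero function in place of $\Phi$ and with $\tau$ fixed, gives $\|V\|\le C\delta$.

For small $\rho$ we have the interpolation inequality
$$\|\nabla V\|_\infty\le C\big(\rho^{-2}\|V\|+\rho\|D^2V\|_\infty\big).$$
Taking $\rho=\delta^{1/3}$ gives $\|\nabla V\|_\infty\le C\delta^{1/3}$. Returning to (8),
$$\|V^0-\Phi\|\le C\delta^{4/3}. \tag{9}$$

By properties 1 and 4, $|\partial_y\psi_1(x,H_0(x))|\ge1/(2m)$ on $I$ for large $N$. The $C^1$ norm of $x\mapsto\partial_y\psi_1(x,H_0(x))$ is at most $C$. So (6) yields
$$\|\Phi'\|\le CN\|\Phi\|,\qquad\|\Phi\|\ge C^{-1}N^{-1/2}2^{-5N}. \tag{10}$$

**Step 4: contradiction.** Apply Lemma 8 with this $\Phi$ and $\tau=C_1N$. By (10), we can fix $C_1$ so that the term $C\tau^{-1}\|\Phi'\|$ in (5) is at most $\frac12\|\Phi\|$. Then (7) and (9) give
$$\|\Phi\|\le\|V^0\|+\|V^0-\Phi\|\le C\delta^{4/3}+\tfrac12\|\Phi\|+Ce^{C_2N}\varepsilon^{1/2}.$$
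The constant $C_2>0$ does not depend on $A$. Choose $A=2C_2+20$, so that the last term is $Ce^{-10N}$. By (10),
$$N^{-1/2}2^{-5N}\le C\,2^{-16N/3}.$$
This is false for large $N$. ∎

### 5.4 Proof of Theorem 2

Let $\mathcal R(\mathcal F)$ be the set of channels that are flat or carry a ridge flow for some $F\in\mathcal F$ and some boundary values. By Theorem 3, it suffices to show that $\mathcal R(\mathcal F)$ is negligible. The flat channels clearly form a negligible set.

Let $\psi$ be a ridge flow on a non-flat channel, with $F\in\mathcal F$. The normalized flow $\tilde\psi=(\psi-c_G)/(c_0-c_G)$ has its nonlinearity in
$$\widetilde{\mathcal F}=\{t\mapsto a^{-1}F(b+at):\ F\in\mathcal F,\ a\ne0,\ b\in\mathbb R\}.$$
This family is small by Lemma 7.

By Lemma 6(c), applied to the upper layer, $\nabla\tilde\psi$ does not vanish identically on the top wall. So there are an arc $I$ with rational endpoints and an integer $m$ for which (4) and all the bounds in properties 1–4 hold.

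For each such pair $(m,I)$, decompose $\widetilde{\mathcal F}$ as in (2), with $R=m$ and $\theta=\theta(m,I,\alpha)$. Let $\mathcal K_{m,I,j}$ be the closures of the pieces in $C[-m,m]$. They are compact and still satisfy (2). Every non-flat channel in $\mathcal R(\mathcal F)$ lies in one of the countably many closed sets $E(m,I,\mathcal K_{m,I,j})$. Proposition 9 completes the proof. ∎

## 6. Proof of Theorem 1

Fix $F,c_G,c_H$. Let $W$ be the set of channels carrying a monotone solution of (1) with a stagnation point. Such a point necessarily lies on a wall.

**Lemma 10.** $W$ is closed, and its sections have empty interior.

*Proof.* If $c_G=c_H$, then $W$ is empty. So assume, after a change of sign, that $c_G<c_H$. Monotone solutions take values in $[c_G,c_H]$. Closedness therefore follows from $C^1$ compactness and the strong maximum principle for $\psi_y$.

Let $(G,H)\in W$, with solution $\psi$ and stagnation point $q$. We find walls $\hat H$ arbitrarily close to $H$ such that $D_{G,\hat H}$ carries no monotone solution $\hat\psi$.

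If $q$ is on the bottom wall, take $\hat H=H+\sigma$ with $\sigma>0$ small. Lemma 6(b) would give $\hat\psi\le\psi$ in $D_{G,H}$.

If $q=(x_0,H(x_0))$, take $\hat H=H-\sigma(1-\cos(x-x_0))$. Lemma 6(b) would give $\hat\psi\ge\psi$ in $D_{G,\hat H}$.

In both cases the two functions agree at $q$. They are not identical on the smaller channel, by strict monotonicity. Hopf's lemma then gives $\hat\psi_y(q)<\psi_y(q)=0$, contradicting $\hat\psi_y\ge0$. ∎

By Theorem 3, $E\subset W\cup\mathcal R(\{F\})$. This proves part (a).

For part (b), let $\mathcal F$ consist of $F$ and all linear functions. We claim that
$$\overline E\cap\mathcal U\subset W\cup\mathcal R(\mathcal F). \tag{11}$$
The right side is meagre, so (11) and Baire's theorem prove (b).

Both $W$ and the set of flat channels are closed. So it suffices to consider ridge flows $\psi_n$ solving (1) on channels $D_n\to D\in\mathcal U$. Passing to a subsequence and changing sign if necessary, we may assume that the ridge values $c_n$ are maxima. Put $\underline c=\min(c_G,c_H)$ and $\bar c=\max(c_G,c_H)$. Then $\underline c\le\psi_n\le c_n$, and we may assume $c_n\to c_\infty\in[\bar c,\infty]$. Limits below are taken along further subsequences.

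**Case 1: $\bar c<c_\infty<\infty$.** By Lemma 5, the limit is a ridge flow for $F$.

**Case 2: $c_\infty=\bar c$ and $c_G\ne c_H$.** Suppose $c_G<c_H$, the other case being symmetric. The $C^1$ limit $\psi$ is a solution with a stagnation point. If $\psi_y(q)<0$ at some $q\in D$, then a neighbourhood of $q$ lies above the ridge of $\psi_n$ for large $n$. There $c_H\le\psi_n\le c_n$, so $\psi\equiv c_H$ near $q$, a contradiction. Thus $\psi_y\ge0$. By the strong maximum principle $\psi$ is monotone, and $D\in W$.

**Case 3: $c_\infty=c_G=c_H=:c$.** Here $\psi_n\to c$ uniformly, so $F(c)=0$. The functions $\phi_n=(\psi_n-c)/(c_n-c)$ take values in $[0,1]$ and satisfy $\Delta\phi_n=F'(c+)\phi_n+o(1)$ uniformly. By Lemma 5, their limit is a ridge flow for a linear function.

**Case 4: $c_\infty=\infty$ and $F(t)/t\to\lambda\in\mathbb R$ as $t\to\infty$.** The bounded functions $\phi_n=\psi_n/c_n$ satisfy $\Delta\phi_n=\lambda\phi_n+o(1)$ uniformly. Again the limit is a ridge flow for a linear function.

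The two remaining cases cannot occur.

**Case 5: $c_\infty=\infty$ and $\liminf_{t\to\infty}F(t)/t\ge-\lambda_1$ throughout $\mathcal U$.** This includes $F(t)/t\to+\infty$. Choose channels $D\Subset D'\Subset D''$ in $\mathcal U$, and let $\phi>0$ be the first Dirichlet eigenfunction of $D'$. For large $n$, the maximum of $\psi_n/\phi$ is attained at an interior point $q_n$, and $\psi_n(q_n)\to\infty$. At that point,
$$F(\psi_n)=\Delta\psi_n\le\frac{\psi_n}{\phi}\Delta\phi=-\lambda_1(D')\psi_n .$$
Since $\lambda_1(D')>\lambda_1(D'')$, this contradicts the assumption.

**Case 6: $c_\infty=\infty$ and $F(t)/t\to-\infty$ as $t\to\infty$.** Now $F\le C_0$ on $[\underline c,\infty)$ for some $C_0$, so $\psi_n-C_0y^2/2$ is superharmonic. Let $\omega_n$ be harmonic in $D_n$, equal to $0$ on the bottom wall and $1$ on the top wall. Compare with $(c_n-\underline c)\omega_n$ below the ridge and with $(c_n-\underline c)(1-\omega_n)$ above it. This gives
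$$\psi_n\ge(c_n-\underline c)\min(\omega_n,1-\omega_n)-C .$$
Hence $\psi_n\to\infty$ uniformly on a fixed disc $O\Subset D$. For large $n$, we get $-\Delta\psi_n\ge(\lambda_1(O)+1)\psi_n>0$ in $O$. Testing with the first eigenfunction of $O$ gives a contradiction.

This proves (11) and Theorem 1. ∎

## 7. Sharpness

**Lipschitz cannot be replaced by Hölder, even for increasing $F$.** This is the classical dead-core phenomenon. Let $F(t)=\operatorname{sgn}(t)|t|^\beta$ with $0<\beta<1$, and let $c_G=-1$, $c_H=1$. Convex minimization gives a unique solution, and $|\psi|\le1$. Comparison with vertical translates gives $\psi_y\ge0$. There are no islands, because $\psi_y$ has opposite signs at the highest and lowest points of an island.

Put $k=2/(1-\beta)$ and $d=\sqrt{k(k-1)}$. Comparison with exact one-dimensional solutions gives
$$-\Big(\frac{(\max G+d-y)_+}d\Big)^k\le\psi\le\Big(\frac{(y-\min H+d)_+}d\Big)^k .$$
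So $\psi$ vanishes on a strip for every channel in the open set $\{\min H-\max G>2d\}$.

**"Interior" cannot be dropped from Theorem 2.** On any channel, let $\omega$ be as in Lemma 8, and let $\Delta\phi=1$ with $\phi=0$ on the walls. There is a largest $\kappa>0$ for which $\psi=\omega+\kappa\phi$ satisfies $\psi_y\ge0$. The harmonic function $\psi_y$ is then positive in $D$ and vanishes somewhere on a wall. So every channel carries a constant-vorticity flow with a wall stagnation point and no island.

**Non-flat exceptional channels accumulate at the flat one.** With $\zeta=\xi+is$ and $|s|\le2$, put
$$\Theta(\zeta)=\zeta-i\varepsilon e^{i\zeta},\qquad
\Psi=\frac{s^2}2+\varepsilon(\sinh s-se^{-s})\cos\xi+\frac{\varepsilon^2}4(e^{-2s}-1+2s).$$
Then $\Delta\Psi=|\Theta'|^2$, $\Psi=\Psi_s=0$ on $s=0$, and $\Psi_{ss}=1+O(\varepsilon)$. For small $\varepsilon$, the function $\psi=\Psi\circ\Theta^{-1}$ solves $\Delta\psi=1$ on $\Theta(\{\Psi<\frac12\})$. This is a channel with analytic walls
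$$y=\pm1-\varepsilon\sinh(1)\cos x+O(\varepsilon^2).$$
The flow stagnates along a closed curve, and all its level curves are non-contractible. This answers [DGN, Question 1] affirmatively, with wall profiles allowed to depend on $\varepsilon$. To leading order the walls are in phase, which is the case excluded from the sinusoidal example in Theorem 4.

## References

[BN] H. Berestycki, L. Nirenberg, *On the method of moving planes and the sliding method*, Bol. Soc. Brasil. Mat. 22 (1991), 1–37.

[C] T. Carleman, *Sur un problème d'unicité pour les systèmes d'équations aux dérivées partielles à deux variables indépendantes*, Ark. Mat. Astr. Fys. 26B (1939), no. 17.

[DG] T. D. Drivas, D. Ginsberg, *Islands in stable fluid equilibria*, Proc. Amer. Math. Soc. (2024); arXiv:2305.11150.

[DGN] T. D. Drivas, D. Ginsberg, M. Nualart, *On the fragility of laminar flow*, arXiv:2505.17817.

[DN] T. D. Drivas, M. Nualart, *A geometric characterization of steady laminar flow*, arXiv:2410.18946.

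[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[GXX] C. Gui, C. Xie, H. Xu, *A selection principle for 2D steady Euler flows via the vanishing viscosity limit*, arXiv:2601.08647.

[HN] F. Hamel, N. Nadirashvili, *Shear flows of an ideal fluid and elliptic equations in unbounded domains*, Comm. Pure Appl. Math. 70 (2017), 590–608.

[KT] A. N. Kolmogorov, V. M. Tikhomirov, *ε-entropy and ε-capacity of sets in function spaces*, Uspekhi Mat. Nauk 14 (1959), no. 2, 3–86.

[M] N. Mandache, *Exponential instability in an inverse problem for the Schrödinger equation*, Inverse Problems 17 (2001), 1435–1444.
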